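\documentclass[11pt,letterpaper,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\mathrm T}

\title{A short proof of the classification of local conservation laws
and symmetries of three-dimensional incompressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shevyakov recently proved that the three-dimensional incompressible Euler
equations have only the classical local conservation laws, adjoint
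symmetries and symmetries, at every finite differential order. A short,
self-contained proof of these classifications is given, under the same
hypotheses. Differential functions are filtered by the number of time
derivatives they contain. The top level of a symmetry is then a linear
operator that preserves harmonic functions, and the Poisson equation for
the pressure imposes on this operator a three-wave resonance condition
that excludes higher orders. The adjoint symmetries follow from one
commutator identity with the vorticity. No short-wave transport theory,
representation theory or Hamiltonian formalism is needed.
\end{abstract}

\section{Introduction}

An ideal incompressible fluid of unit density in three dimensions has a
velocity $u$ and a pressure $p$ that satisfy the Euler equations. In terms
of the vorticity $\omega=\curl u$ and the Bernoulli function
$B=p+\frac12|u|^2$, these are
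\begin{equation}\label{euler}
 F=u_t+\omega\times u+\nabla B=0,\qquad G=\dv u=0 .
\end{equation}
Their classical conservation laws come from three product-rule identities,
which hold for arbitrary fields.

\emph{Helicity.}
\begin{equation}\label{helicity}
 \omega\cdot F=\partial_t(\tfrac12u\cdot\omega)
   +\dv(B\omega+\tfrac12u\times u_t).
\end{equation}

\emph{Kinetic energy.}
\begin{equation}\label{energy}
 u\cdot F+BG=\partial_t(\tfrac12|u|^2)+\dv(Bu).
\end{equation}

\emph{Angular momentum, generalised momentum and incompressibility.}
For a constant vector $\Omega$ and smooth functions $b(t)$, $c_0(t)$, with
primes denoting time derivatives,
\begin{equation}\label{momentum}
 \begin{gathered}
 \beta\cdot F+\chi G=\partial_t(\beta\cdot u)+\dv(\chi u+p\beta),\\
 \beta=\Omega\times x+b(t),\qquad
 \chi=\beta\cdot u-b'(t)\cdot x+c_0(t).
 \end{gathered}
\end{equation}
The classical symmetries are time translation, rotations, two dilations,
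passage to a frame in arbitrary translational motion, and addition of a
function of time to the pressure \cite{Buchnev,Olver82}.

Olver \cite{Olver82} conjectured that there are no further local symmetries
or conservation laws. Serre \cite{Serre} determined the conserved integrals
with first-order densities, and Cheviakov and Oberlack \cite{CO} the
multipliers of order at most two. The analogous problem for the
Navier--Stokes equations was solved at all orders by Gusyatnikova and
Yumaguzhin \cite{GY}. For the Euler equations it was solved by Shevyakov
\cite{She}, whose proof is, as far as we know, the only one so far.

That proof lowers the total differential order by studying two families of
characteristic directions. It derives a transport equation for each family
from exponential and short-wave test fields. The equation for the
transverse family is solved with the help of a Lie algebra of polynomial
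vector fields and irreducible representations of $\mathfrak{sl}_3$. The
adjoint symmetries are then found from a Hamiltonian operator, a
classification of material invariants, and the action of symmetries on
Casimirs.

The present paper proves the same two classification theorems,
Theorems~\ref{thm:main} and~\ref{thm:sym} below, without these steps. Three
changes make this possible. First, the induction is on the number of time
derivatives, so that all the variations used are exact and commute with
spatial differentiation. Second, the analysis of the transverse family is
replaced by one algebraic condition, obtained from the Poisson equation for
the pressure (Lemma~\ref{lem:res}). Third, an adjoint symmetry $\Lambda$ is
recovered directly from the commutator $[\omega,\Lambda]$.

No result of \cite{She} is assumed, but several ideas are taken from it.
These are the passage from symmetries to adjoint symmetries to currents,
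the use of the harmonic parts of the pressure and its time derivatives as
free data, the map \eqref{map}, and the tilted coordinate of
Section~\ref{sec:currents}. Lemma~\ref{lem:rigid} is a variant of the
observation in \cite[Proposition~6.1]{She} that the leading response to a
complex null covector does not depend on the fields. Relatives of the map
\eqref{map} appear in \cite{Olver82,Morozov}. Lemma~\ref{lem:res} is in the
spirit of the principle of Zakharov and Schulman \cite{ZS} that an extra
invariant must be additive on resonant triads, and it uses the pairs of
null vectors introduced by Calder\'on \cite{Calderon}.

Section~\ref{sec:results} states the theorems. Section~\ref{sec:data} sets
up the filtration, and Section~\ref{sec:laplace} proves two lemmas on the
Laplacian. Symmetries, adjoint symmetries and currents are classified in
Sections~\ref{sec:sym}, \ref{sec:adj} and~\ref{sec:currents}.

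\section{Local conservation laws, symmetries and adjoint symmetries}
\label{sec:results}

\subsection{Differential functions}

A \emph{differential function} is a smooth function of $t$, $x$ and
finitely many time and space derivatives of $u$ and $p$. Let $\cE$ be the
set of derivative data that satisfy \eqref{euler} and all its
differentiated consequences. An identity holds \emph{on solutions} if it
holds on $\cE$. As in \cite{She}, all statements concern a sufficiently
small neighbourhood of an arbitrary point of $\cE$.

The operators $\nabla$, $\dv$, $\curl$ and $\Delta$ are formed from the
total derivatives $D_1,D_2,D_3$, and $f_t=D_tf$. Put
\[
 Y=D_t+u\cdot\nabla,\qquad A_{ik}=D_ku_i,\qquad j=\curl\omega,\qquad
 [v,w]=(v\cdot\nabla)w-(w\cdot\nabla)v .
\]
Recall that $Av-A^{\Tr}v=\omega\times v$, and that
$\curl(v\times w)=[w,v]$ if $v$ and $w$ are divergence-free. On solutions,
$\omega_t=[\omega,u]$ and $\Delta u=-j$.

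\subsection{Conservation laws and adjoint symmetries}

A \emph{conservation current} is a pair $(\rho,J)$ of differential
functions with $D_t\rho+\dv J=0$ on solutions. It is \emph{trivial} if it
is the sum of a current that vanishes on solutions and a current whose
divergence vanishes identically. Currents with trivial difference are
\emph{equivalent}. A pair $(\Lambda,\Lambda^0)$ is a \emph{multiplier} of
$(\rho,J)$ if
\begin{equation}\label{mult}
 \Lambda\cdot F+\Lambda^0G=D_t\rho+\dv J
\end{equation}
for arbitrary fields. The variational derivative of the right side is zero.
Computing that of the left side and restricting to solutions gives
\begin{equation}\label{adjoint}
 Y\Lambda-A^{\Tr}\Lambda+\nabla\Lambda^0=0,\qquad \dv\Lambda=0 .
\end{equation}
Any pair of differential functions satisfying \eqref{adjoint} on solutions
is called an \emph{adjoint symmetry}. By
\eqref{helicity}--\eqref{momentum}, for constants $c$ and $\nu$ the pair
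\begin{equation}\label{classicalQ}
 \Lambda=c\omega+\nu u+\beta,\qquad \Lambda^0=\nu B+\chi
\end{equation}
is a multiplier of the current
\begin{equation}\label{classicalC}
 \rho=\tfrac12c\,u\cdot\omega+\tfrac12\nu|u|^2+\beta\cdot u,\qquad
 J=c\,(B\omega+\tfrac12u\times u_t)+(\nu B+\chi)u+p\beta .
\end{equation}

\begin{theorem}[Conservation laws and adjoint symmetries; {\cite[Theorem~2.1]{She}}]
\label{thm:main}
Each conservation current of \eqref{euler} is equivalent to one of the
currents \eqref{classicalC}. Each adjoint symmetry coincides on solutions
with one of the pairs \eqref{classicalQ}.
\end{theorem}

\subsection{Local symmetries}

A \emph{symmetry} is a pair $(r,r^0)$ of differential functions such that,
on solutions,
\begin{equation}\label{symmetry}
 Yr+Ar+\nabla r^0=0,\qquad \dv r=0 .
\end{equation}
The classical point symmetries have the characteristics
\begin{equation}\label{point}
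 \begin{gathered}
 r=\tau u_t+\psi_1u+[X,u]-b',\qquad
 r^0=\tau p_t+X\cdot\nabla p+2(\psi_1-\varsigma)p+b''\cdot x+\varpi(t),\\
 \tau=\psi_1t+\psi_0,\qquad X=\varsigma x+\Omega\times x+b(t),
 \end{gathered}
\end{equation}
where $\psi_0,\psi_1,\varsigma,\Omega$ are constant and $b,\varpi$ are
smooth.

\begin{theorem}[Symmetries; {\cite[Theorem~2.2]{She}}]\label{thm:sym}
Each symmetry of \eqref{euler} coincides on solutions with one of the pairs
\eqref{point}.
\end{theorem}

\subsection{Plan of the proofs}

The highest time derivative of $B$ in a symmetry can be changed by any
harmonic function $h$. The velocity component then changes by $\nabla Ph$,
where the operator $P$ preserves harmonic functions.
Lemma~\ref{lem:rigid} shows that $P$ does not depend on the fields. The
divergence of \eqref{symmetry} shows that a certain expression, bilinear in
$j$ and $h$, is a total Laplacian. By Lemma~\ref{lem:res} this forces $P$
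to have order at most one. A few applications of the two lemmas give
Theorem~\ref{thm:sym}.

An adjoint symmetry determines a symmetry $r$ with
$\curl r=[\omega,\Lambda]$. Since $\omega\cdot\nabla$ raises the
differential order, knowing $r$ bounds the order of $\Lambda$, and
Theorem~\ref{thm:main} follows. Throughout
Sections~\ref{sec:data}--\ref{sec:adj}, all identities are understood on
solutions.

\section{Derivative data and their levels}\label{sec:data}

\subsection{Free coordinates}

Write $f^{(k)}=D_t^kf$. The equation $F=0$ expresses $u^{(k)}$ through
spatial derivatives of $u$ and $B^{(0)},\dots,B^{(k-1)}$. After this
elimination the remaining equations $\dv u^{(k)}=0$ become
\begin{equation}\label{poisson}
 \dv u=0,\qquad \Delta B^{(k)}=-D_t^k\dv(\omega\times u)\quad(k\ge0),
\end{equation}
where the last expression involves only $u,B^{(0)},\dots,B^{(k-1)}$. Thus a
point of $\cE$ consists of $(t,x)$ and formal spatial Taylor series of
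$u,B^{(0)},B^{(1)},\dots$ that satisfy \eqref{poisson}. The Laplacian is
onto on polynomials, and every divergence-free polynomial field is a curl.
Hence the data can be chosen in successive \emph{levels}:
\begin{center}
\begin{tabular}{ll}
level $-2$: & $(t,x)$;\\
level $-1$: & $\omega$, an arbitrary divergence-free series;\\
level $0$: & $u$, fixed by $\omega$ up to the gradient of an arbitrary
             harmonic series;\\
level $n\ge1$: & $B^{(n-1)}$, fixed by the lower levels up to an arbitrary
             harmonic series.
\end{tabular}
\end{center}
Once linear right inverses of $\curl$ and $\Delta$ are chosen in each
degree, the free coefficients of these series are independent coordinates
on $\cE$.

Fix a neighbourhood defined by confining finitely many of these coordinates
to intervals. Let $\cF_n$ be the algebra of smooth functions on it of
finitely many coordinates of level at most $n$. Every differential function
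restricts to an element of some $\cF_n$, and the elements of $\cF_{-2}$ are
called \emph{field-independent}. Membership of a vector in $\cF_n$ is meant
componentwise. Each $\cF_n$ is preserved by $D_1,D_2,D_3$, and
$D_t\cF_n\subset\cF_{n+1}$. In particular,
\begin{equation}\label{levels}
 \omega^{(k)}\in\cF_{k-1},\qquad u^{(k)}\in\cF_k,\qquad
 B^{(k)}\in\cF_{k+1}.
\end{equation}

\subsection{Variations and responses}

Let $g(x)$ be divergence-free and $h(x)$ harmonic. Define a derivation
$\delta^n$ of $\cF_n$ as the rate of change under
\[
 \delta^{-1}_g:\ \omega\mapsto\omega+\epsilon g,\qquad
 \delta^0_h:\ u\mapsto u+\epsilon\nabla h,\qquad
 \delta^n_h:\ B^{(n-1)}\mapsto B^{(n-1)}-\epsilon h\quad(n\ge1).
\]
The spatial derivatives change accordingly, and the lower levels stay
fixed. These changes respect the constraints up to level $n$. So $\delta^n$
is well defined, annihilates $\cF_{n-1}$ and commutes with $D_1,D_2,D_3$.
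Moreover,
\begin{equation}\label{shift}
 \delta_h^{n+1}D_tf=\delta_h^nf\qquad(f\in\cF_n,\ n\ge0).
\end{equation}
Indeed, by the chain rule, $B^{(n)}$ enters $D_tf$ only through
$D_tB^{(n-1)}=B^{(n)}$ if $n\ge1$, and only through
$u_t=-\nabla B-\omega\times u$ if $n=0$. In particular,
$\delta^n_hu^{(n)}=\nabla h$.

Extend everything complex-linearly, write $\xi^2=\xi\cdot\xi$, and let
$\cN=\{\xi\in\C^3:\xi^2=0\}$. An \emph{operator} will mean a finite sum
$K=\sum k_ID_I$ of spatial total derivatives with differential functions as
coefficients. Its symbol is $K(\xi)=\sum k_I\xi^I$. Call $K$ \emph{reduced}
if its symbol has degree at most one in $\xi_3$. By division by $\xi^2$,
every operator agrees on harmonic functions with a reduced one. A reduced
symbol that vanishes on $\cN$ is zero, because it has two roots $\xi_3$
whenever $\xi_1^2+\xi_2^2\ne0$. It follows that any symbol vanishing on
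$\cN$ is divisible by $\xi^2$.

A \emph{wave of level $n$} is
\[
 h=e^{\eta\cdot x},\ \ \eta\in\cN\quad(n\ge0);\qquad
 g=(\eta\times a)e^{\eta\cdot x},\ \ \eta\in\C^3,\ a\in\R^3\quad(n=-1).
\]
The variation of $f\in\cF_n$ along such a wave has the form
$\hat f(\eta)e^{\eta\cdot x}$. Here $\hat f$ is a polynomial in $\eta$ with
coefficients in $\cF_n$, called the \emph{response} of $f$ at level $n$.
The parameter $a$ is suppressed in the notation.

\begin{lemma}[Descent]\label{lem:descent}
If $f\in\cF_n$ has zero response to all waves of level $n$, then
$f\in\cF_{n-1}$. At level $-1$ the response has no term of degree zero, and
its part of degree $m+1$ vanishes only if $f$ is independent of the $m$th
derivatives of $\omega$.
\end{lemma}

\begin{proof}
For $n\ge0$, the response is the symbol of the operator
$h\mapsto\delta^n_hf$, which may be taken reduced. If it vanishes on $\cN$,
then $\delta^n_hf=0$ for all harmonic $h$, so $f$ does not depend on the
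coordinates of level $n$. For $n=-1$, the part of degree $m+1$ is the
derivative of $f$ when the Taylor series of $\omega$, in the displacement
$y$, is changed by $\curl\bigl(a(\eta\cdot y)^{m+1}\bigr)/(m+1)!$. Powers of
linear forms span the homogeneous polynomials, so these curls span the
divergence-free fields homogeneous of degree $m$.
\end{proof}

\section{Two lemmas on the Laplacian}\label{sec:laplace}

Let $\Gamma$ be one of the cones $\cN\times\cN$ and $\cN\times\C^3$ of
pairs $(\xi,\eta)$, and put $\zeta=\xi+\eta$. In both cases $\zeta^2\ne0$
on a dense subset of $\Gamma$. For the first cone this holds because
$\zeta^2=2\xi\cdot\eta$ and orthogonal null vectors in $\C^3$ are parallel.
If $H(\xi,\eta)$ is a polynomial whose coefficients are differential
functions, then
\begin{equation}\label{HS}
 \Delta\bigl(He^{\zeta\cdot x}\bigr)=Se^{\zeta\cdot x},\qquad
 S=\zeta^2H+2\zeta\cdot\nabla H+\Delta H .
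\end{equation}
Denote homogeneous parts in $(\xi,\eta)$ by subscripts. If $H_N$ is the
highest part of $H$ that does not vanish on $\Gamma$, then the highest such
part of $S$ is $\zeta^2H_N$. This has two consequences.
\begin{itemize}
\item[(A)] If $S=0$ on $\Gamma$, then $H=0$ on $\Gamma$.
\item[(B)] If $S_k=0$ on $\Gamma$ for all $k>N$, then $S_N=0$ at the points
of $\Gamma$ where $\zeta^2=0$.
\end{itemize}

\subsection{Rigidity}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $K$ be a reduced operator and $m\ge-2$. If $\Delta Kh\in\cF_m$ for all
harmonic $h$, then the coefficients of $K$ lie in $\cF_m$.
\end{lemma}

\begin{proof}
Suppose that the coefficients $k_I$ lie in $\cF_n$ with $n>m$. Take
$h=e^{\xi\cdot x}$ with $\xi\in\cN$, and vary along a wave of level $n$.
The variation of $Kh$ is $He^{\zeta\cdot x}$ with
$H=\sum\hat k_I(\eta)\xi^I$, and its Laplacian is zero. By (A), $H$
vanishes for all $\xi\in\cN$ and all waves. Since $K$ is reduced, every
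$\hat k_I$ vanishes, so $k_I\in\cF_{n-1}$ by Lemma~\ref{lem:descent}.
Repeat until $n=m$.
\end{proof}

Taking $K$ to be multiplication by $f$, with $m=-2$, shows that
\begin{equation}\label{gradient}
 \nabla f=0\quad\Longrightarrow\quad f=f(t).
\end{equation}

\subsection{Resonance}

Let $P$ be a reduced field-independent operator that maps harmonic
functions to harmonic functions. Such an operator is a \emph{symmetry of
the Laplacian} (cf.\ \cite{Eastwood}). The symbol of $\Delta\circ P$
vanishes on $\cN$, so
\begin{equation}\label{sharp}
 \Delta\circ P=P^\sharp\circ\Delta,\qquad
 P^\sharp(\xi)=P(\xi)
   +\frac{2\xi\cdot\nabla_xP(\xi)+\Delta_xP(\xi)}{\xi^2},
\end{equation}
where the quotient is a polynomial. The operators $P$ and $P^\sharp$ have
the same order and the same principal symbol.

\begin{lemma}[Resonance]\label{lem:res}
Let $P$ be a symmetry of the Laplacian and let $Z\in\cF_{-1}$ be a vector.
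Suppose that for some operator $K$ and all harmonic $h$,
\begin{equation}\label{res}
 \Delta Kh=P^\sharp(j\cdot\nabla h)-j\cdot\nabla Ph+Z\cdot\nabla h .
\end{equation}
Then:
\begin{itemize}
\item[\rm(i)] if $P=0$, then $Z$ is field-independent;
\item[\rm(ii)] $P$ has order at most one;
\item[\rm(iii)] if $Z=0$, then $P$ is multiplication by a function of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $K$ reduced. By Lemma~\ref{lem:rigid} its coefficients lie in
$\cF_{-1}$. Put $h=e^{\xi\cdot x}$ with $\xi\in\cN$, and vary \eqref{res}
along a wave of level $-1$. The result has the form \eqref{HS} on
$\Gamma=\cN\times\C^3$, with
\[
 S=(\hat\jmath\cdot\xi)\bigl(P^\sharp(\zeta)-P(\xi)\bigr)
   -\hat\jmath\cdot\nabla_xP(\xi)+\hat Z(\eta)\cdot\xi,\qquad
 \hat\jmath=\eta\times(\eta\times a).
\]
Call $(\xi,\eta)$ \emph{resonant} if $\xi$ and $\zeta$ are both null. If
$P\ne0$, let $d$ be its order. The terms of $S$ containing $P$ or
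$P^\sharp$ then have degree at most $d+3$.

Suppose that $\hat Z\ne0$ has degree $m$, and that either $P=0$ or $m>d+2$.
By (B), $\hat Z_m(\eta)\cdot\xi=0$ on resonant pairs. For real $\eta\ne0$,
the vectors
\[
 \xi=\tfrac12(-\eta+\mathrm i\theta),\qquad
 \theta\in\R^3,\quad\theta\perp\eta,\quad|\theta|=|\eta|,
\]
form resonant pairs with $\eta$, and they span $\C^3$. Hence $\hat Z_m=0$,
a contradiction. With Lemma~\ref{lem:descent} this proves (i). It also
shows that $\deg\hat Z\le d+2$ when $P\ne0$.

Let $P\ne0$. By (B), $S_{d+3}$ vanishes on resonant pairs. On these pairs
$2\xi\cdot\eta=-\eta^2$, so
$\hat\jmath\cdot\xi=-\frac12\eta^2\,a\cdot(\xi+\zeta)$. Therefore
\begin{equation}\label{triad}
 \eta^2\,\bigl(a\cdot(\xi+\zeta)\bigr)\bigl(P_d(\zeta)-P_d(\xi)\bigr)
 =2\hat Z_{d+2}(\eta)\cdot\xi
 \qquad(\xi,\zeta\in\cN,\ \eta=\zeta-\xi).
\end{equation}
Fix a null $\xi\ne0$ and choose $a$ with $a\cdot\xi\ne0$. Let
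$\theta\in\C^3$ satisfy $\theta\cdot\xi=0$ and $\theta^2\ne0$. Then
$\theta$ is tangent to $\cN$ at $\xi$, so there is a curve
$\zeta=\xi+\epsilon\theta+O(\epsilon^2)$ in $\cN$. Along it, the left side
of \eqref{triad} is
\[
 2\epsilon^3\,\theta^2\,(a\cdot\xi)\;\theta\cdot\partial_\xi P_d(\xi)
 +O(\epsilon^4),
\]
and the right side is $O(\epsilon^{d+2})$. If $d\ge2$ or $Z=0$, it follows
that $\theta\cdot\partial_\xi P_d(\xi)=0$. Let $\theta\to\xi$ and use
Euler's identity for homogeneous polynomials: $d\cdot P_d=0$ on $\cN$. Since
$P_d$ is reduced and nonzero, $d=0$. This proves (ii). It also proves
(iii), because multiplication by a function preserves harmonicity only if
its gradient is zero.
\end{proof}

\section{Local symmetries}\label{sec:sym}

Put $s=r^0+u\cdot r$. Then \eqref{symmetry} becomes $\dv r=0$ and
$L(r,s)=0$, where
\[
 L(r,s)=r_t+\omega\times r+(\curl r)\times u+\nabla s .
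\]
A pair $(r,s)$ is said to have \emph{level $n$} if $r\in\cF_n$ and
$s\in\cF_{n+1}$. Every pair has level $n$ for all large $n$.

\subsection{The leading operator}

\begin{proposition}[Leading operator]\label{prop:lead}
Let $(r,s)$ have level $n\ge0$, with $\dv r=0$ and $f=L(r,s)\in\cF_n$. Then
there are a symmetry $P$ of the Laplacian and an operator $K$ such that,
for all harmonic $h$,
\begin{gather}
 \delta_h^nr=\nabla Ph,\qquad \delta_h^{n+1}s=-Ph,\label{top}\\
 \Delta Kh=P^\sharp(j\cdot\nabla h)-j\cdot\nabla Ph+\delta^n_h\dv f
 +\begin{cases}\Delta r\cdot\nabla h,&n=0,\\0,&n\ge1.\end{cases}
 \label{key}
\end{gather}
\end{proposition}

\begin{proof}
Define a reduced operator by $Ph=-\delta^{n+1}_hs$. Apply $\delta_h^{n+1}$
to $L(r,s)=f$. By \eqref{shift} this gives $\delta^n_hr=\nabla Ph$. The
divergence of this identity is $\Delta Ph=0$, so $P$ is field-independent
by Lemma~\ref{lem:rigid}.

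The function $R=s-PB^{(n)}$ is annihilated by every $\delta_h^{n+1}$, hence
lies in $\cF_n$. The divergence of $L(r,s)=f$, together with
\eqref{poisson} and \eqref{sharp}, gives
\[
 \Delta R=P^\sharp D_t^n\dv(\omega\times u)-\dv(\omega\times r)+\dv f
          -\dv\bigl((\curl r)\times u\bigr).
\]
Apply $\delta^n_h$ and put $Kh=\delta^n_hR$. The variation annihilates
$\omega$ and, by \eqref{top}, also $\curl r$. By \eqref{shift} and the
identity $\dv(\omega\times\nabla\varphi)=j\cdot\nabla\varphi$, the first two
terms give the first two terms of \eqref{key}. The last term contributes
only for $n=0$, when it gives
$-(\curl\curl r)\cdot\nabla h=\Delta r\cdot\nabla h$.
\end{proof}

\subsection{Removal of time derivatives}

\begin{proposition}[Reduction of the level]\label{prop:reduce}
For every symmetry there is a function $\tau(t)$ such that the pair
$\tilde r=r-\tau u_t$, $\tilde s=s-D_t(\tau B)$ has level zero and
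satisfies $L(\tilde r,\tilde s)=\tau'\omega\times u$.
\end{proposition}

\begin{proof}
Let the symmetry have level $n\ge1$. Proposition~\ref{prop:lead} with
$f=0$ and Lemma~\ref{lem:res}(iii) show that $P=\tau(t)$. By \eqref{top}
and Lemma~\ref{lem:descent}, the pair
\[
 \tilde r=r-\tau u^{(n)},\qquad \tilde s=s-D_t\bigl(\tau B^{(n-1)}\bigr)
\]
has level $n-1$, and $\dv\tilde r=0$. Since
$u^{(n)}+\nabla B^{(n-1)}=-D_t^{n-1}(\omega\times u)$, the Leibniz rule
gives
\[
 f:=L(\tilde r,\tilde s)=\tau'D_t^{n-1}(\omega\times u)
   +\tau\sum_{k=1}^{n-1}\binom nk\,\omega^{(k)}\times u^{(n-k)} .
\]
For $n=1$ this is the assertion. It remains to show that $\tau=0$ when
$n\ge2$, for then the symmetry has level $n-1$ and the argument can be
repeated.

Let $n\ge2$. By \eqref{levels}, $f\in\cF_{n-1}$, and in the sum only the
factor $u^{(n-1)}$ depends on level $n-1$. Hence
$\delta^{n-1}_hf=(\tau'\omega+n\tau\omega_t)\times\nabla h$.
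Proposition~\ref{prop:lead} at level $n-1\ge1$ yields new operators $P$ and
$K$, with $K$ taken reduced, such that
\[
 \Delta Kh=P^\sharp(j\cdot\nabla h)-j\cdot\nabla Ph
           +(\tau'j+n\tau j_t)\cdot\nabla h .
\]
The right side lies in $\cF_0$, so by Lemma~\ref{lem:rigid} the
coefficients of $K$ do too. Apply $\delta^0_{x_1}$, which shifts $u$ by the
constant vector $e_1$. It annihilates $j$ and sends $j_t=\curl[\omega,u]$
to $-D_1j$. Thus
\[
 \Delta\bigl(\delta^0_{x_1}Kh\bigr)=-n\tau\,(D_1j)\cdot\nabla h .
\]
By Lemma~\ref{lem:res}(i), $\tau D_1j$ is field-independent. Hence
$\tau=0$.
\end{proof}

\subsection{Level zero}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\emph{Step 1: the operator $P$.} Apply Proposition~\ref{prop:lead} with
$n=0$ to the pair of Proposition~\ref{prop:reduce}. Then \eqref{key} has
the form \eqref{res} with $Z=\tau'j+\Delta\tilde r$. This vector lies in
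$\cF_{-1}$, because $\delta^0_h\Delta\tilde r=\nabla\Delta Ph=0$. By
Lemma~\ref{lem:res}(ii),
\[
 P=X\cdot\nabla+\alpha,
\]
with $X$ and $\alpha$ depending on $(t,x)$. Taking $h=1$ in \eqref{top}
gives $\nabla\alpha=0$. Since the quotient in \eqref{sharp} is a
polynomial, there is a function $\varsigma$ with
\[
 \partial_iX_k+\partial_kX_i=2\varsigma\delta_{ik},\qquad
 \Delta X=0,\qquad P^\sharp=P+2\varsigma .
\]
The trace of the first equation gives $\dv X=3\varsigma$, and its
divergence then gives $\nabla\varsigma=0$. So $X-\varsigma x$ is a Killing
field at each time, that is,
$X=\varsigma(t)x+\Omega(t)\times x+b(t)$. For such a field, $[X,u]$ is
divergence-free and
\begin{equation}\label{similar}
 \begin{gathered}
 \curl[X,u]=[X,\omega]+\varsigma\omega,\qquad
 \Delta[X,u]=-[X,j]-2\varsigma j,\\
 \nabla(X\cdot\nabla h)=[X,\nabla h]+2\varsigma\nabla h .
 \end{gathered}
\end{equation}

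\emph{Step 2: the remainder.} Put $v=\tilde r-\tau'u-[X,u]$. With the
operators just found, \eqref{key} reads
\[
 \Delta Kh=\bigl([X,j]+2\varsigma j+\tau'j+\Delta\tilde r\bigr)\cdot\nabla h
          =\Delta v\cdot\nabla h .
\]
By Lemma~\ref{lem:res}(i), $\Delta v$ is field-independent. By \eqref{top}
and \eqref{similar}, $\delta^0_hv=\mu\nabla h$ with
$\mu(t)=\alpha+2\varsigma-\tau'$. Hence $w=v-\mu u$ lies in $\cF_{-1}$, and
$\Delta w-\mu j$ is field-independent. At level $-1$ this gives
\[
 \Delta\bigl(\hat we^{\eta\cdot x}\bigr)
 =\mu\,\eta\times(\eta\times a)\,e^{\eta\cdot x}.
\]
A nonzero $\hat w$ would have degree at least one and would produce a term
of degree at least three on the left. So $\hat w=0$ and $\mu=0$. By
Lemma~\ref{lem:descent}, $v=v(t,x)$, and therefore
\begin{equation}\label{form}
 r=\tau u_t+\tau'u+[X,u]+v,\qquad
 \curl r=[\omega,\tau u-X]+(\tau'+\varsigma)\omega+\curl v,
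\end{equation}
with $\dv v=0$.

\emph{Step 3: the coefficients.} The operator $\mathcal D=D_t+[u,\cdot\,]$
is a derivation of the bracket, and $\mathcal D\omega=0$. The curl of
$L(r,s)=0$ is $\mathcal D\curl r=[\omega,r]$. Substitute \eqref{form} and
use $\mathcal D(\tau u-X)=r-v-X_t$. The result is
\[
 (\tau''+\varsigma')\,\omega+\curl v_t+[u,\curl v]=[\omega,v+X_t].
\]
The first derivatives of $\omega$ form an arbitrary trace-free matrix and
occur only in the term $\bigl((v+X_t)\cdot\nabla\bigr)\omega$. Hence
$v=-X_t$. Then $\dv v=0$ gives $\varsigma'=0$, and $\curl v=-2\Omega'$. The
equation becomes
\[
 \tau''\omega-2\Omega''+2A\Omega'=0 .
\]
Varying the symmetric trace-free part of $A$ with $\omega$ fixed gives
$\Omega'=0$, and then $\tau''=0$. Thus $r$ is the velocity component of a
point symmetry \eqref{point}. Subtracting that symmetry leaves $r=0$ and
$\nabla r^0=0$, so $r^0=\varpi(t)$ by \eqref{gradient}.
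\end{proof}

\section{Adjoint symmetries}\label{sec:adj}

\begin{proposition}[Adjoint symmetries]\label{prop:adj}
Each adjoint symmetry coincides on solutions with a pair
\eqref{classicalQ}.
\end{proposition}

\begin{proof}
\emph{Step 1: the associated symmetry.} Given a solution
$(\Lambda,\Lambda^0)$ of \eqref{adjoint}, put
\begin{equation}\label{map}
 r=(Y-A)\Lambda=-\omega\times\Lambda-\nabla\Lambda^0,\qquad
 r^0=Y\Lambda^0 .
\end{equation}
The vector $r=\Lambda_t+[u,\Lambda]$ is divergence-free. Since $\tr A=0$
and $(Y-A)\omega=0$,
\[
 (Y+A^{\Tr})(\omega\times\Lambda)=\omega\times(Y-A)\Lambda=\omega\times r,
 \qquad (Y+A^{\Tr})\nabla\Lambda^0=\nabla Y\Lambda^0 .
\]
Hence $(Y+A^{\Tr})r=-\omega\times r-\nabla r^0$, which is the first
equation of \eqref{symmetry}. By Theorem~\ref{thm:sym}, $r$ has the form
\eqref{point}. The curl of \eqref{map} is $\curl r=[\omega,\Lambda]$.
Comparison with \eqref{form}, where now $v=-b'$, shows that
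$V=\Lambda-\tau u+X$ satisfies
\begin{equation}\label{V}
 [\omega,V]=(\psi_1+\varsigma)\,\omega,\qquad \dv V=3\varsigma .
\end{equation}

\emph{Step 2: the order of $V$.} Let $V\in\cF_n$ with $n\ge0$. Varying
\eqref{V} along a wave of level $n$ gives
$[\omega,\hat Ve^{\eta\cdot x}]=0$. If $\hat V_m$ is the highest part of
$\hat V$ that does not vanish on $\cN$, the terms of degree $m+1$ give
$(\omega\cdot\eta)\hat V_m=0$ on $\cN$. This is impossible, because for each
$\eta\ne0$ the factor $\omega\cdot\eta$ is nonzero on a dense set of data.
So $\hat V=0$, and by descent $V\in\cF_{-1}$.

At level $-1$ the variation of \eqref{V} is
$[\omega,\hat Ve^{\eta\cdot x}]=(\psi_1+\varsigma)g-[g,V]$, and the right
side has degree at most two in $\eta$. The same argument therefore excludes
$\deg\hat V\ge2$. By Lemma~\ref{lem:descent}, $V=V(t,x,\omega)$.

\emph{Step 3: the form of $V$.} Let $V_\omega$ be the Jacobian matrix of
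$V$ in $\omega$. The terms of \eqref{V} that contain the trace-free matrix
$W=(D_k\omega_i)$ give
\[
 V_\omega W\omega=WV,\qquad \tr(V_\omega W)=0
 \qquad\text{whenever }\tr W=0 .
\]
By the second equation, $V_\omega$ is a scalar $c(t,x,\omega)$ times the
identity. The first then gives $V=c\,\omega$. Differentiating this in
$\omega$ shows that $c$ does not depend on $\omega$. Now
$\dv V=\omega\cdot\nabla c=3\varsigma$ forces $c=c(t)$ and $\varsigma=0$,
and the first equation of \eqref{V} forces $\psi_1=0$. Thus
\[
 \Lambda=c(t)\,\omega+\psi_0u-\Omega\times x-b(t).
\]
Subtracting a pair \eqref{classicalQ} leaves an adjoint symmetry
$(c(t)\omega,\tilde\Lambda^0)$. For it, \eqref{adjoint} reduces to
$c'\omega+\nabla\tilde\Lambda^0=0$. The curl of this equation gives $c'=0$,
and \eqref{gradient} gives $\tilde\Lambda^0=c_0(t)$.
\end{proof}

\section{Conservation currents}\label{sec:currents}

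It remains to apply the standard correspondence between currents and
multipliers for systems in Kovalevskaya form (\cite{MA};
\cite[Theorem~4.26]{Olver93}). The short proof is included.

Choose a constant $\kappa$ with $\kappa+u_3\ne0$ on the neighbourhood
considered, and use the coordinates $z=x_3+\kappa t$ and $y=(t,x_1,x_2)$.
With $w=(u,p)$,
\[
 \binom FG=M\,(w_z-\Phi),\qquad
 M=\begin{pmatrix}(\kappa+u_3)\,\mathrm{Id}&e_3\\ e_3^{\Tr}&0\end{pmatrix},
\]
where $M$ is symmetric and invertible, and $\Phi$ depends on $w$ and its
first $y$-derivatives. Hence $z$, $y$ and the derivatives $w_I=D_y^Iw$ are
free coordinates on $\cE$. Each differential function $f$ agrees on
solutions with a unique function $\bar f$ of these coordinates. A current
$C=(\rho,J)$ has the components $C^z=\kappa\rho+J_3$ and
$C^y=(\rho,J_1,J_2)$, and its divergence is $D_zC^z+D_y\cdot C^y$. Put
\[
 q(C)=\sum_I(-D_y)^I\frac{\partial\bar C^z}{\partial w_I}.
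\]

\begin{proposition}[Currents and multipliers]\label{prop:currents}
Let $C$ be a conservation current.
\begin{itemize}
\item[\rm(i)] $C$ is equivalent to a current with multiplier $M^{-1}q(C)$.
In particular, $C$ is trivial if $q(C)=0$.
\item[\rm(ii)] If $Q$ is a multiplier of $C$, then $MQ=q(C)$ on solutions.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The two sides of
\[
 D_z\bar C^z+D_y\cdot\bar C^y
 =\sum_I\frac{\partial\bar C^z}{\partial w_I}\cdot D_y^I(w_z-\Phi)
\]
differ by a function of the free coordinates, and both vanish on solutions.
So they are identically equal. Integration by parts in $y$ turns the right
side into $q(C)\cdot(w_z-\Phi)$, and changes $\bar C^y$ by terms that vanish
on solutions.

(ii) Let $\ell_f\varphi$ be the linearisation of $f$ in an arbitrary
direction $\varphi$, with coefficients evaluated on solutions. Write
$\equiv$ for equality modulo $y$-divergences of expressions linear in
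$\varphi$. Every linear differential expression in $\varphi$ is congruent
to a unique sum $\sum_kc_k\cdot D_z^k\varphi$. Linearising \eqref{mult}
gives
\[
 D_z\ell_{C^z}\varphi\equiv MQ\cdot(\varphi_z-\ell_\Phi\varphi).
\]
Comparison of the highest $z$-derivatives shows that
$\ell_{C^z}\varphi\equiv MQ\cdot\varphi$. Now eliminate all $z$-derivatives
of $\varphi$ by means of $\varphi_z=\ell_\Phi\varphi$. This preserves
$y$-divergences and, by the chain rule, turns $\ell_{C^z}\varphi$ into
$\ell_{\bar C^z}\varphi\equiv q(C)\cdot\varphi$. Hence $MQ=q(C)$ on
solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about adjoint symmetries is Proposition~\ref{prop:adj}. Let
$C$ be a conservation current. By Proposition~\ref{prop:currents}(i),
$M^{-1}q(C)$ is a multiplier, hence an adjoint symmetry. It therefore
agrees on solutions with the multiplier \eqref{classicalQ} of some current
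$C_0$ of the form \eqref{classicalC}. By (ii), $q(C)=q(C_0)$ on solutions.
Both sides are functions of the free coordinates, so $q(C-C_0)=0$
identically. By (i), $C-C_0$ is trivial.
\end{proof}

\section{Conclusions}

The classifications of conservation laws, adjoint symmetries and symmetries
in \cite{She} have been obtained for arbitrary smooth dependence on time,
position and finitely many derivatives, near every point of $\cE$. The
decisive step is the relation \eqref{triad}. It expresses the fact that the
Laplacian cannot be inverted in differential functions when a harmonic wave
and a vorticity wave combine into another harmonic wave.

The argument does not apply to plane flow, which has additional
conservation laws. There the null cone is a union of two lines, so the
density property behind (A) fails, and the operator $\omega\cdot\nabla$
used in Section~\ref{sec:adj} vanishes. The Hamiltonian property of the map
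\eqref{map}, a separate result of \cite[Theorem~2.3]{She}, is neither used
nor reproved here.

\end{document}
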